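# A short proof that zero-entropy systems with the gluing orbit property are minimal rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng Sun proved that a continuous map of a compact metric space has the gluing orbit property and zero topological entropy if and only if it is minimal and equicontinuous. We give a short proof from the definitions. The hard implication reduces to one application of the pigeonhole principle and the choice of a maximal separated set. We also reprove Sun's five-way characterization of these systems.

## 1. The theorem

Let $(X,d)$ be a nonempty compact metric space and let $f\colon X\to X$ be continuous. We do not assume that $f$ is injective or surjective. Define the metrics
$$
d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy),\qquad D(x,y)=\sup_{i\ge0}d(f^ix,f^iy).
$$
A set is *$(n,\varepsilon)$-separated* if $d_n(x,y)>\varepsilon$ for all distinct $x,y$ in it. It is *$(\infty,\varepsilon)$-separated* if the same holds with $D$ in place of $d_n$. Let $s(n,\varepsilon)$ be the largest size of an $(n,\varepsilon)$-separated set. The topological entropy is
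$$
h(f)=\sup_{\varepsilon>0}\ \limsup_{n\to\infty}\frac1n\log s(n,\varepsilon).
$$
The map is *minimal* if every forward orbit is dense. It is *equicontinuous* if for each $\varepsilon>0$ there is $\delta>0$ such that $d(x,y)\le\delta$ implies $D(x,y)\le\varepsilon$.

Let $(x_1,m_1),(x_2,m_2),\dots$ be a finite or infinite sequence with $x_j\in X$ and integers $m_j\ge1$. A point $z$ *$\varepsilon$-traces* this sequence with *gaps* $g_1,g_2,\dots$ if
$$
d_{m_j}(f^{a_j}z,x_j)\le\varepsilon\quad\text{for all }j,
$$
where the *starting times* are $a_1=0$ and $a_{j+1}=a_j+m_j+g_j$.

The map has the *gluing orbit property* if for each $\varepsilon>0$ there is an integer $M=M(\varepsilon)\ge1$ such that every such sequence is $\varepsilon$-traced by some point with gaps in $\{0,\dots,M-1\}$. This is the definition in [10], where the gaps are written $t_j=g_j+1$. Whenever we use the property, the gaps are taken in this range.

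**Theorem 1** (Sun [10, Theorem 1.1]). *The map $f$ has the gluing orbit property and $h(f)=0$ if and only if it is minimal and equicontinuous, that is, conjugate to a minimal rotation of a compact abelian group.*

### Previous work

Sun first showed in [9] that gluing and zero entropy imply minimality. He also showed there that, for equicontinuous systems, gluing is equivalent to minimality. The main difficulty, resolved in [10, §3], is to deduce equicontinuity. That proof has four stages:

1. If $f$ is not uniformly rigid, a dense orbit separates from each of its shifts by a fixed amount.
2. Pieces of this orbit of two different lengths are glued. A case analysis on the gaps shows that different choices give separated orbits. So zero entropy implies uniform rigidity.
3. A second gluing argument upgrades uniform rigidity to uniform almost periodicity.
4. Uniform almost periodicity implies equicontinuity.

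This is the only proof I know of in the literature. Later work such as [1] uses the theorem by citing [10].

### What is new

The theorem is Sun's, and the contribution here is a proof that avoids all four stages. We never compare orbits whose gaps differ. Each junction has only $M$ possible gaps, so $M+1$ distinguishable orbits already force positive entropy. Hence zero entropy bounds the number of distinguishable orbits, and that gives equicontinuity.

Both ingredients have precedents, and both are proved in full below.

- Step 1 is the simplest case of a counting argument from the theory of equilibrium states. It is due to Bowen [3] for fixed gaps, and appears in Climenhaga–Thompson [4, §4] for variable gaps.
- Step 2 shows that bounded complexity implies equicontinuity. This fact is due to Blanchard, Host and Maass [2]. Its version for the metrics $d_n$ is [7, Theorem 3.1], proved there by taking Hausdorff limits of spanning sets. We use a single maximal separated set instead.

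The new observation is that these two facts together give the hard implication. Steps 3 and 4 are condensed forms of arguments in [9, §5].

Section 2 proves the equivalence in Theorem 1 without quoting any result from dynamics. Section 3 proves the classical identification with group rotations, which [10] quotes. Section 4 recovers the five-way equivalence [10, Theorem 1.2]. There, a direct count along one orbit replaces the induced subshift used in [10, §4].

## 2. Proof of Theorem 1

In Steps 1–3, assume that $f$ has the gluing orbit property and $h(f)=0$.

**Step 1. Every $(\infty,3\varepsilon)$-separated set has at most $M=M(\varepsilon)$ points.**

Suppose $E$ is such a set with $M+1$ points. Being finite, $E$ is $(n,3\varepsilon)$-separated for some $n$. For each word $w\in E^k$, choose a point $z_w$ and gaps with which $z_w$ $\varepsilon$-traces $(w_1,n),\dots,(w_k,n)$.

There are $(M+1)^k$ words and at most $M^k$ lists of gaps. So at least $(1+1/M)^k$ words share the same gaps, and hence the same starting times $a_j$. If two of these words $w,w'$ differ in position $j$, then
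$$
d_n(f^{a_j}z_w,f^{a_j}z_{w'})\ge d_n(w_j,w'_j)-2\varepsilon>\varepsilon .
$$
Since $a_j+n\le k(n+M)$, we get $s(k(n+M),\varepsilon)\ge(1+1/M)^k$ for all $k$. Thus
$$
h(f)\ge\frac{\log(1+1/M)}{n+M}>0,
$$
a contradiction.

**Step 2. The map is equicontinuous.**

Fix $x\in X$ and $\varepsilon>0$. By Step 1, we can enlarge $\{x\}$ to a finite $(\infty,3\varepsilon)$-separated set $E$ that is maximal under inclusion. Each set $\{y:D(y,e)>3\varepsilon\}$ is open in $(X,d)$, because the iterates of $f$ are continuous. Hence
$$
U_x=\{y: D(y,e)>3\varepsilon\text{ for all }e\in E\setminus\{x\}\}
$$
is an open neighbourhood of $x$. By maximality, every $y\in X$ is within $D$-distance $3\varepsilon$ of some point of $E$. For $y\in U_x$, that point can only be $x$.

So the sets $U_x$ form an open cover of $X$ by sets of $D$-diameter at most $6\varepsilon$. A Lebesgue number of this cover gives equicontinuity.

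**Step 3. The map is minimal.**

Fix $x,y\in X$ and $\varepsilon>0$. Take $\delta\le\varepsilon$ as in the definition of equicontinuity, and let $z$ $\delta$-trace $(x,1),(y,1)$. Then
$$
d(f^{a_2}x,y)\le D(x,z)+d(f^{a_2}z,y)\le2\varepsilon .
$$
So the orbit of $x$ is dense.

**Step 4. The converse.**

Let $f$ be minimal and equicontinuous, and fix $\varepsilon>0$. Cover $X$ by nonempty open sets $V_1,\dots,V_r$ of $D$-diameter at most $\varepsilon$. Then $s(n,\varepsilon)\le r$ for all $n$, so $h(f)=0$.

By minimality, for each $i$ the open sets $f^{-g}V_i$, $g\ge0$, cover $X$. By compactness there is $M$ such that, for every $i$, those with $g<M$ already cover $X$. Therefore
$$
\text{for all }u,v\in X\text{ there is }g\in\{0,\dots,M-1\}\text{ with }D(f^gu,v)\le\varepsilon. \tag{$*$}
$$
Given a sequence $(x_j,m_j)$, put $z=x_1$. Choose the gaps $g_j$ successively by applying $(*)$ to $u=f^{a_j+m_j}z$ and $v=x_{j+1}$. Then $D(f^{a_j}z,x_j)\le\varepsilon$ for every $j$, so $z$ $\varepsilon$-traces the sequence. ∎

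**Remark.** Steps 1–3 glue only finitely many segments of a common length, while Step 4 traces arbitrary infinite sequences. So the proof covers both the finite and the infinite form of the definition, without needing their equivalence. Step 1 also gives the explicit bound $s(n,3\varepsilon)\le M(\varepsilon)$ for all $n$.

## 3. The classical description by rotations

The last clause of Theorem 1 goes back to Halmos and von Neumann [6] and does not involve gluing. We include the standard proof for completeness.

Let $\rho$ be the uniform metric on $C(X,X)$. The map $f$ is *uniformly rigid* if $\rho(f^{q_k},\mathrm{id})\to0$ for some sequence $q_k\to\infty$.

**Lemma 2.** *The map $f$ is minimal and equicontinuous if and only if it is conjugate to a minimal rotation of a compact abelian group. In that case it is uniformly rigid and uniquely ergodic.*

*Proof.* The translations of a compact group form an equicontinuous family, and conjugacy preserves minimality and equicontinuity. This gives one direction.

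Now let $f$ be minimal and equicontinuous. By the Arzelà–Ascoli theorem, the closure $G$ of $\{f^n:n\ge0\}$ in $C(X,X)$ is compact. Composition is continuous, so $G$ is a commutative semigroup with identity. Minimality makes $f$ surjective, so every element of $G$ is surjective.

Given $u\in G$, choose a convergent subsequence $u^{n_k}$ with $q_k=n_{k+1}-n_k\to\infty$. By surjectivity,
$$
\rho(u^{q_k},\mathrm{id})=\rho(u^{n_{k+1}},u^{n_k})\to0 .
$$
For $u=f$ this is uniform rigidity. In general, it shows that any limit point of $u^{q_k-1}$ is an inverse of $u$. Inversion has a closed graph and is therefore continuous, so $G$ is a compact abelian group.

Fix $p\in X$. The continuous map $G\to X$, $u\mapsto u(p)$, is onto because the orbit of $p$ is dense. It is injective because $u(f^np)=f^n(u(p))$ determines $u$ on that orbit. It conjugates the rotation $u\mapsto f\circ u$ to $f$.

Finally, a probability measure invariant under this rotation is invariant under a dense set of translations, hence under all of them. So it is the Haar measure. ∎

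## 4. The five-way equivalence

**Theorem 3** (Sun [10, Theorem 1.2]). *If $f$ has the gluing orbit property, the following are equivalent:*

1. *$h(f)=0$;*
2. *$f$ is minimal;*
3. *$f$ is equicontinuous;*
4. *$f$ is uniformly rigid;*
5. *$f$ is uniquely ergodic.*

*Proof.* By Theorem 1 and Lemma 2, (1) implies all the other conditions. The first paragraph of Step 4 uses only equicontinuity, so (3) implies (1). For the remaining implications, let $\varepsilon>0$ be arbitrary, put $M=M(\varepsilon)$, and fix $p\in X$.

**(2) ⇒ (1).** Fix a finite partition $\mathcal P$ of $X$ into sets of $d_M$-diameter at most $2\varepsilon$. Given $n$, let $z$ $\varepsilon$-trace the infinite sequence $(p,n),(p,n),\dots$. Give each time $i\in[a_j,a_{j+1})$ the label
$$
\bigl(\,i-a_j,\ \ g_j,\ \ \text{the cell of }\mathcal P\text{ containing }f^{a_j+n}z\,\bigr).
$$
There are at most $(n+M)M|\mathcal P|$ labels.

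Suppose $i\in[a_j,a_{j+1})$ and $i'\in[a_{j'},a_{j'+1})$ have the same label. Then the orbits of $f^{a_j}z$ and $f^{a_{j'}}z$ stay within $2\varepsilon$ of each other for $n+g_j+n$ steps. Indeed, both follow $p$ during the first $n$ and the last $n$ steps, and they begin the middle $g_j<M$ steps in the same cell. Since $i-a_j=i'-a_{j'}<n+g_j$, it follows that
$$
d_n(f^iz,f^{i'}z)\le2\varepsilon .
$$

By minimality the orbit of $z$ is dense. Separation is an open condition, so any $(n,2\varepsilon)$-separated set can be perturbed to one of the same size inside this orbit. Hence
$$
s(n,2\varepsilon)\le(n+M)M|\mathcal P| .
$$
As $M$ and $\mathcal P$ do not depend on $n$, we get $h(f)=0$.

**(4) ⇒ (1).** This holds even without gluing [5, Proposition 6.3]. Here is a direct argument, adapted from [10, §3.3]. Given $n$, choose $q\ge n+M$ with $\rho(f^q,\mathrm{id})\le\varepsilon$. For $x\in X$, let $z$ $\varepsilon$-trace $(x,n),(p,q)$ with gap $g$, and put $r=q-n-g$. Then $0\le r\le q-n$, so
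$$
d_n(x,f^rp)\le d_n(x,z)+d_n(z,f^qz)+d_n(f^qz,f^rp)\le3\varepsilon .
$$
As $x$ varies, $r$ takes at most $M$ values. Thus $s(n,6\varepsilon)\le M$ for all $n$, and $h(f)=0$.

**(5) ⇒ (2).** We follow the idea of [9, §4]. We use the Krylov–Bogolyubov theorem: every weak\* limit point of the empirical measures $\frac1N\sum_{i<N}\delta_{f^ix}$ is invariant [8, Theorem 6.9]. So, for every $x$, these measures converge to the unique invariant probability measure $\mu$. In particular, every orbit closure has full $\mu$-measure.

Let $y\in X$. A point that $\varepsilon$-traces $(y,1),(y,1),\dots$ visits the closed $\varepsilon$-ball about $y$ at least once in every $M$ steps. That ball therefore has $\mu$-measure at least $1/M$. Since $y$ and $\varepsilon$ are arbitrary, $\mu$ has full support. Hence every orbit closure equals $X$. ∎
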